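\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{thm}[prop]{Theorem}

\newenvironment{pf}{\begin{trivlist}\item[] \textbf{Proof.}}{\hspace*{\fill} $\square$\end{trivlist}}
\newenvironment{pfof}[1]{\begin{trivlist}\item[] \textbf{Proof of #1.}}{\hspace*{\fill} $\square$\end{trivlist}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dF}{d_{\mathcal{F}}}

\begin{document}

\title{Regenerative tree growth: labelled continuum trees\\ and the classification of scaling limits}
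\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We introduce labelled continuum random trees as scaling limits of regenerative tree growth processes, answering a question of Pitman, Rizzolo and Winkel. For regularly varying normalisations we prove a necessary and sufficient condition for convergence, assuming neither exchangeability nor asymptotic frequencies, and we classify the limits. Each limit is described by a height exponent $\gamma$, a stretching exponent $\alpha$ and a scale-covariant measure on paths of splits, and it determines the scaling limit of the whole growth process. The earlier theory has $\alpha=\gamma$ and labels independent of the tree. When $\alpha\ne\gamma$, the label of a leaf is a function of its position, and trees at well separated times are asymptotically independent. The Brownian tree arises precisely for $0\le\alpha\le9/2$. Each such value is attained by an explicit rule that grows uniform binary trees; the algorithms of Luczak--Winkler and R\'emy are the cases $\alpha=0$ and $\alpha=1/2$.

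\emph{AMS subject classifications: 60J80, 60F17, 60C05.}
\end{abstract}

\section{Introduction to labelled scaling limits}

Consider random rooted trees $\cT_n$, $n\ge1$, where $\cT_n$ has leaves labelled by $[n]=\{1,\ldots,n\}$, a root of degree one and no vertices of degree two. We identify each vertex other than the root with its \emph{clade}, the set of labels above it. The children of the clade $[n]$ form a partition $\Pi_n$, the \emph{first split}. Following Pitman, Rizzolo and Winkel \cite{PRW}, we call $(\cT_n,n\ge1)$ a \emph{regenerative tree growth process} if deleting leaf $n+1$ from $\cT_{n+1}$ gives $\cT_n$ and if, given $\Pi_n$, the subtrees on its blocks are, after increasing relabelling, independent copies of the trees of the same sizes. The label of a leaf is thus its time of birth.

Let $g_n(0)=\bP(\Pi_{n+1}=([n],\{n+1\}))$ be the probability that leaf $n+1$ is inserted into the root edge. As in \cite{PRW}, we assume throughout that $g_n(0)<1$ for $n\ge2$, and we put
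\[\lambda_0=\lambda_1=0,\qquad\lambda_2>0,\qquad\lambda_{n+1}=\lambda_n/(1-g_n(0)),\quad n\ge2.\]
By \cite[Theorem 3]{PRW}, these processes correspond to the measures $\kappa$ on non-trivial partitions $\Gamma$ of $\bN$ that give finite positive mass $\lambda_n$ to the event that the restriction $\Gamma^{[n]}$ is non-trivial, $n\ge2$. The correspondence is $\bP(\Pi_n=\pi)=\kappa(\Gamma^{[n]}=\pi)/\lambda_n$ for non-trivial $\pi$.

If $\lambda_n$ varies regularly and block frequencies converge suitably under $\kappa$, then the \emph{delabelled} trees, scaled by $\lambda_n$, converge to a self-similar fragmentation tree \cite[Theorem 4]{PRW}. Two questions remain. The first, raised in \cite{PRW}, is to find a continuum limit that retains the labels. The second is to find all regenerative growth processes that have such a limit. The leaf-growth algorithm of Luczak and Winkler \cite{LW,CS} shows that the answer should go beyond the setting of \cite{PRW}: it is regenerative and produces uniform binary trees, of height of order $\sqrt n$, but its sequence $\lambda_n$ is constant. This paper answers both questions.

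\begin{defn}\rm A \emph{labelled tree} is a compact rooted $\bR$-tree $T$ with a measure $\mu$ on $T\times[0,1]$ whose second marginal is Lebesgue measure. It is a \emph{labelled continuum tree} if the first marginal $\mu^\circ$ has no atoms, is carried by the leaves, and gives positive mass to the subtree $T_z$ above each non-leaf $z$.
\end{defn}
We write $\cT_n/a_n$ for the labelled tree in which the edges of $\cT_n$ have length $1/a_n$ and leaf $j$ carries Lebesgue measure on $((j-1)/n,j/n]$. Convergence is in the Gromov--Hausdorff--Prokhorov (GHP) sense, with the Prokhorov distance taken on the product with $[0,1]$; see Section \ref{secbg}. Splits are treated in the same way.

\begin{defn}\rm A \emph{labelled split} is an unordered family $f=(f_i,i\ge1)$ of non-decreasing functions $f_i\colon[0,1]\to[0,1]$ with $\sum_if_i(t)=t$, zero functions being ignored. Labelled splits form a complete separable metric space $\cF$ under
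\[\dF(f,f')=\inf\ \sup_{0\le t\le1}\sum_i|f_i(t)-f'_i(t)|,\]
where the infimum is over enumerations. We write $s_i=f_i(1)$, with $s_1\ge s_2\ge\cdots$, and
\[w(f)=1-s_1,\qquad R_tf=(f_i(t\,\cdot)/t,\ i\ge1),\quad0<t\le1.\]
The trivial split, with $w=0$, is denoted by $\one$. A \emph{labelled dislocation measure} is a measure $K$ on $\cF\setminus\{\one\}$ with $0<K(w)<\infty$, where $K(g)=\int g\,dK$. It is \emph{$\delta$-covariant} if
\[K(g\circ R_t)=t^{-\delta}K(g)\qquad\mbox{for all $0<t\le1$ and all measurable $g\ge0$ with $g(\one)=0$.}\]
\end{defn}
A partition $(B_1,\ldots,B_k)$ of $[n]$ defines a labelled split by $f_i(j/n)=\#(B_i\cap[j])/n$ and linear interpolation. Let $p_n$ be the law of $\Pi_n$ on $\cF$.

Given $\gamma>0$ and $K$, let $\nu$ be the image of $K$ under $f\mapsto\fs=(s_i,i\ge1)$ and $\cT_{\gamma,\nu}$ the fragmentation tree of Haas and Miermont \cite{HM04}. In Section \ref{secmarks} we construct a labelled continuum tree $\cT_{\gamma,K}$ by marking each branch point of $\cT_{\gamma,\nu}$ with a labelled split, which distributes the labels arriving there among the subtrees. Our first two theorems give the criterion for convergence and the list of limits.

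\begin{thm}\label{thmconv} Let $(\cT_n,n\ge1)$ be a regenerative tree growth process and let $(a_n)$ be regularly varying with index $\gamma>0$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\cT_n/a_n$ converges in distribution to a random labelled continuum tree.
\item[\rm(ii)] There is a labelled dislocation measure $K$ such that $a_nw(f)p_n(df)\to w(f)K(df)$ weakly on $\cF$.
\end{enumerate}
In this case the limit is $\cT_{\gamma,K}$, the sequence $(\lambda_n)$ is regularly varying with some index $\alpha\ge0$, and $K$ is $(\gamma-\alpha)$-covariant.
\end{thm}
When these conditions hold we say that the process has \emph{characteristics} $(\gamma,\alpha,K)$.

\begin{thm}\label{thmclass} There is a regenerative tree growth process with characteristics $(\gamma,\alpha,K)$ if and only if $0<\gamma\le1$, $\alpha\ge0$ and $K$ is a $(\gamma-\alpha)$-covariant labelled dislocation measure. Different characteristics give different limit laws.
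\end{thm}

The tree $\cT_n$ determines all its predecessors, and this property survives in the limit. For a labelled continuum tree $T$, a non-leaf $z$ and $0\le t\le1$, put
\begin{equation}\label{past}\Phi_z(t)=\frac{\mu(T_z\times[0,t])}{\mu^\circ(T_z)},\qquad d_t(x,y)=\int_{[[x,y]]}\Phi_z(t)^\alpha\,dz,\end{equation}
where $0^0=0$ and $dz$ is length measure on the path $[[x,y]]$. Let $T(t)$ be the metric quotient of $(T,d_t)$, equipped with the image of the restriction of $\mu$ to $T\times[0,t]$. So a piece of branch lengthens like the power $\alpha$ of the mass above it, and we call $\alpha$ the \emph{stretching exponent}.

\begin{thm}\label{thmproc} Suppose that the process has characteristics $(\gamma,\alpha,K)$, and let $\cT=\cT_{\gamma,K}$. Then $t\mapsto\cT(t)$ is a.s.\ continuous and
\[\left(\cT_{\lfloor nt\rfloor}/a_n,\ 0\le t\le1\right)\longrightarrow\left(\cT(t),\ 0\le t\le1\right)\]
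in distribution for the uniform GHP distance. On the left, leaf $j$ carries Lebesgue measure on $((j-1)/n,j/n]$ for every $t$, and $\cT_0$ is a point.
\end{thm}

There are only three ways in which labels can depend on positions. Let
\[Z=\{u\in[0,1]\colon f_i(u)=uf_i(1)\mbox{ for all $i$, for $K$-a.e.\ $f$}\}.\]

\begin{thm}\label{thmtri} In the setting of Theorem \ref{thmproc}, disintegrate $\mu(dx,dt)=\mu^\circ(dx)\mu_x(dt)$. Exactly one of the following holds, the statements on $\mu_x$ being valid a.s.\ for $\mu^\circ$-a.e.\ $x$.
\begin{enumerate}
\item[\rm(a)] $Z=[0,1]$, and $\mu_x$ is Lebesgue measure.
\item[\rm(b)] $Z=\{0\}\cup\{q^j,j\ge0\}$ for some $0<q<1$, and $\mu_x$ consists of one atom of mass $q^j-q^{j+1}$ in each interval $(q^{j+1},q^j]$.
\item[\rm(c)] $Z=\{0,1\}$, and $\mu_x$ is a Dirac mass.
\end{enumerate}
If $\alpha\ne\gamma$, then {\rm(c)} holds, and $(\cT_m/a_m,\cT_n/a_n)$ converges in distribution to a pair of independent copies of $\cT$ as $m\to\infty$ and $m/n\to0$.
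\end{thm}

Finally, we determine the stretching exponents with which Aldous's Brownian continuum random tree (CRT) \cite{Ald} can be grown. For a binary first split $\pi=(B_1,B_2)$ of $[n]$, let $g_n(\pi,i)$ be the probability that label $n+1$ joins $B_i$. It is then inserted into that subtree by the same rule, see \cite[Proposition 2]{PRW}.

\begin{thm}\label{thmbr} If a process has characteristics $(\gamma,\alpha,K)$ and its delabelled limit is a multiple of the Brownian CRT, then $0\le\alpha\le9/2$. Conversely, for $0\le\alpha\le9/2$ and $n\ge2$ put
\[\alpha_n=\min\left\{\alpha,\frac{(3n-1)^2}{2(n+1)^2}\right\},\qquad r_n(k)=2\alpha_n+(1-2\alpha_n)\frac{k(3n-2k-1)}{n(n-1)},\]
\begin{equation}\label{rule}g_n(0)=\frac{2\alpha_n}{2n-1},\qquad g_n(\pi,i)=\frac{2\#B_i-1}{2n-1}\,r_n(\#B_i),\quad i=1,2.\end{equation}
This is a regenerative growth rule. For every $n$, the delabelled tree $\cT_n$ is distributed as the unordered shape of a uniform plane binary tree with $n$ leaves. The conditions of Theorem \ref{thmconv} hold with $a_n=\sqrt n$, and the stretching exponent is $\alpha$.
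\end{thm}
Rule \eqref{rule} is R\'emy's algorithm \cite{Rem} for $\alpha=1/2$. For $\alpha=0$ it is the Luczak--Winkler algorithm in the explicit form of Caraceni and Stauffer \cite{CS}.

The convergence theorems of \cite{HMPW,CW,PRW} all concern case (a), where $\cT(t)$ is just a dilation of $\cT$. The closest work outside that case is by Curien, Fleurat and Twigt \cite{CFT}. They construct nested families of self-similar Markov trees from a deterministic flow of splits that rescales the splitting measure. For fragmentation trees, their growing condition yields a covariant measure with $\alpha=0$, and our notion of covariance extends it. They also announce a proof that the Luczak--Winkler process converges to one of their families, a programme begun by Caraceni, Curien and Stephenson \cite{CCS}. Our labelled trees are marked metric measure spaces in the sense of \cite{DGP}, with a uniform marginal as for permutons \cite{Hop}; in case (c) they have a mark function in the sense of \cite{KL}. The proof of (ii)$\Rightarrow$(i) takes tightness, and the induction over sampled leaves, from Haas and Miermont \cite{HM12}. In the proof of (i)$\Rightarrow$(ii), consistency serves as a Tauberian condition; Fleurat \cite{Fle} makes a different Tauberian use of growth couplings.

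Section \ref{secstr} constructs the limits and contains the structural results. Section \ref{secex} gives examples and proves Theorem \ref{thmbr}. Section \ref{secbg} collects the facts that we use from the literature. Theorem \ref{thmconv} is proved in Section \ref{secconv}, and the results that compare trees at different times in Section \ref{secproc}. Section \ref{secfur} lists some open problems.

\section{Structure of labelled fragmentation trees}\label{secstr}

\subsection{Consistency and covariance}

The map $R_{m/n}$ restricts a partition of $[n]$ to $[m]$. Hence the representation by $\kappa$ gives
\begin{equation}\label{cons}p_n(g\circ R_{m/n})=\frac{\lambda_m}{\lambda_n}\,p_m(g),\qquad2\le m\le n,\quad g(\one)=0.\end{equation}
A labelled split satisfies $\sum_i|f_i(t)-f_i(u)|=|t-u|$, and $t-\max_if_i(t)$ is non-decreasing. It follows that
\begin{equation}\label{lip}\dF(R_tf,f)\le2(1-t),\qquad\dF(R_tf,R_tf')\le\dF(f,f')/t,\qquad w(R_tf)\le w(f)/t.\end{equation}
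Also $R_tR_u=R_{tu}$, and $w$ is 1-Lipschitz. From now on $K_n=a_np_n$, and $\cG$ is the set of bounded Lipschitz functions on $\cF$ that vanish on $\{w\le\varepsilon\}$ for some $\varepsilon>0$.

\begin{lm}\label{lmrv} Let $(a_n)$ be regularly varying with index $\gamma$. Suppose that $K$ is a non-zero measure on $\cF\setminus\{\one\}$, finite on each set $\{w>\varepsilon\}$, and that $K_n(g)\to K(g)$ for all $g\in\cG$. Then $(\lambda_n)$ is regularly varying with an index $\alpha\ge0$, and $K$ is $(\gamma-\alpha)$-covariant.
\end{lm}
\begin{pf} Let $g\in\cG$ and $m\le n$ with $m/n\to t\in(0,1]$. By \eqref{lip}, $g\circ R_t\in\cG$, and $g\circ R_{m/n}-g\circ R_t$ tends to zero uniformly and vanishes on a fixed set $\{w\le\varepsilon\}$. So by \eqref{cons},
\[\frac{a_n\lambda_m}{a_m\lambda_n}K_m(g)=K_n(g\circ R_{m/n})\longrightarrow K(g\circ R_t).\]
Choose $g\ge0$ with $K(g)>0$. Then $\lambda_m/\lambda_n\to t^\gamma K(g\circ R_t)/K(g)$, which is positive for $t$ near 1. By \cite[Theorem 1.4.1]{BGT}, $(\lambda_n)$ is regularly varying, and its index $\alpha$ is non-negative by monotonicity. The display now gives $K(g\circ R_t)=t^{\alpha-\gamma}K(g)$ for all $g\in\cG$, and $\cG$ determines measures off $\one$.
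\end{pf}

\subsection{From marks to labels}\label{secmarks}

Let $(T,\mu^\circ)$ be a continuum tree, or a finite tree with the uniform measure on its leaves. Write $\rho$ for the root, $b<x$ if $b$ is a strict ancestor of $x$, and $x\wedge y$ for the last common ancestor. A \emph{marking} assigns to each branch point $b$ a labelled split $f^b$ and matches its coordinates with the subtrees above $b$, in such a way that the $i$th subtree has mass $f_i^b(1)\mu^\circ(T_b)$. For $x$ in that subtree put $\varphi_{b,x}=f^b_i/f_i^b(1)$, a continuous distribution function on $[0,1]$.

For a finite set $A$ of branch points, let $b_1<\cdots<b_r$ be the strict ancestors of $x$ in $A$, and define
\[\Phi_x^A=\varphi_{b_r,x}\circ\cdots\circ\varphi_{b_1,x},\qquad\mu^A(dx,dt)=\mu^\circ(dx)\,d\Phi^A_x(t),\qquad\theta(A)=(\mu^\circ\otimes\mu^\circ)(x\wedge y\notin A).\]

\begin{prop}\label{propmarks} As $A$ increases to the set of all branch points, $\mu^A$ converges weakly to a measure $\mu$ with marginals $\mu^\circ$ and $\Leb$. For every finite $A$,
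\begin{equation}\label{err}\sup_{x\in T,\,0\le t\le1}\left|\mu(T_x\times[0,t])-\mu^A(T_x\times[0,t])\right|\le\sqrt{\theta(A)}.\end{equation}
If $C$ is the $i$th subtree above a branch point $b$, then
\begin{equation}\label{rec}\mu(C\times[0,t])=\mu^\circ(T_b)\,f_i^b(\Phi_b(t)).\end{equation}
\end{prop}
\begin{pf} Since $\sum_if_i^b(u)=u$, removing a maximal element of $A\cap T_x$ from $A$ does not change $\mu^A(T_x\times[0,t])$. Therefore
\[\mu^A(T_x\times[0,t])=\mu^\circ(T_x)\Phi_x^A(t).\]
With $x=\rho$, this shows that the second marginal is $\Leb$.

Add to $A$ one point $b<x$, and let $s$ be the relative mass of the subtree above $b$ that contains $x$. The corresponding coordinate satisfies $u-(1-s)\le f_i^b(u)\le u$, so $|\varphi_{b,x}(u)-u|\le(1-s)/s$. Each map applied after $\varphi_{b,x}$ has Lipschitz constant at most the inverse of its relative mass, and the product of these inverses is at most $s\mu^\circ(T_b)/\mu^\circ(T_x)$. So $\mu^A(T_x\times[0,t])$ changes by at most
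\[(1-s)\mu^\circ(T_b)=\mu^\circ\{y\colon x\wedge y=b\}.\]
If we add any finite number of points, the total change $\Delta$ thus satisfies $\mu^\circ(T_x)|\Delta|\le\theta(A)$. As $|\Delta|\le\mu^\circ(T_x)$ too, we get $|\Delta|\le\sqrt{\theta(A)}$.

For a finite tree there is no limit to take. For a continuum tree $\theta(A)\to0$, so $\mu^A(T_x\times[0,t])$ converges. Measures with the given marginals form a weakly compact set, in which weak convergence implies convergence on all measurable rectangles. The sets $T_x\times[0,t]$ and $\varnothing$ form a generating $\pi$-system. This proves convergence and \eqref{err}. Finally, \eqref{rec} holds for $\mu^A$ whenever $b\in A$, and it passes to the limit.
\end{pf}

Mark each branch point of $\cT_n$ by its increasingly relabelled partition. The label measure of $\cT_n$ satisfies the recursion \eqref{rec}, so it is the measure $\mu$ of Proposition \ref{propmarks}.

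\begin{defn}\rm Given $\cT_{\gamma,\nu}$, mark its branch points independently, using the kernel $K(df\,|\,\fs)$ at a branch point with relative masses $\fs$ and matching equal masses uniformly at random. The \emph{labelled fragmentation tree} $\cT_{\gamma,K}$ is $\cT_{\gamma,\nu}$ with the measure $\mu$ of Proposition \ref{propmarks}.
\end{defn}

\subsection{The label of a leaf given its position}

We now prove all of Theorem \ref{thmtri} except asymptotic independence, which is treated in Section \ref{secind}.

\begin{pfof}{Theorem \ref{thmtri}, first part} Write $\varphi_i=f_i/s_i$ and $\delta=\gamma-\alpha$. The function
\[V(u)=\int_\cF\sum_is_i(\varphi_i(u)-u)^2K(df)\]
is continuous, because its integrand is at most $2w$, and its zero set is $Z$. So $Z$ is closed.

Let $q\in Z\cap(0,1)$. Then $w\circ R_q=w$ $K$-a.e., so $K(w)=q^{-\delta}K(w)$ and $\delta=0$. Moreover, $v_u(f)=\sum_i|f_i(u)-uf_i(1)|$ satisfies $v_u\circ R_q=v_{qu}/q$ $K$-a.e. Hence $K(v_{qu})=qK(v_u)$, and $u\in Z$ if and only if $qu\in Z$. Thus $Z\setminus\{0\}$ is the intersection of $(0,1]$ with a closed multiplicative subgroup of $(0,\infty)$. This gives the three forms of $Z$, with $Z=\{0,1\}$ if $\delta\ne0$.

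Sample $(x,\tau)$ from $\mu$ and fix $t$. By fact (F2) of Section \ref{secfrag}, the marks along the path to $x$ form a Poisson point process of triples $(h,f,i)$ with intensity $s_i\,dh\,K(df)$. Let $U_h$ be the conditional probability that $\tau\le t$, given the labelled tree and the subtree containing $x$ just after time $h$. This is a martingale with values in $[0,1]$, and it converges to $\mu_x([0,t])$. By construction, $U_h$ is also a function of the Poisson points up to time $h$, and by \eqref{rec} it jumps from $U_{h-}$ to $\varphi_i(U_{h-})$ at a point $(h,f,i)$. The compensation formula gives
\[\bE\int_0^\infty V(U_h)\,dh=\bE\sum_{h>0}(U_h-U_{h-})^2\le1.\]
Since $V$ is continuous, $\mu_x([0,t])\in Z$ a.s. By right-continuity this holds for all $t$ simultaneously. If $t\in Z$, then all maps $\varphi_{b,x}$ fix $t$, so $\mu_x([0,t])=t$. These two properties give the stated form of $\mu_x$ in each case.
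\end{pfof}

\subsection{Growth processes with prescribed characteristics}

To realise $K$, we round its paths to partitions, delaying the moment at which a split becomes visible. We then adjust $\lambda_n$ by adding splits that separate a single label.

\begin{pfof}{Theorem \ref{thmclass}} Necessity follows from Theorem \ref{thmconv} and the bound $a_n/n\le K_n(w)$. The law of $\cT_{\gamma,K}$ determines $(\gamma,\nu)$. The marks can be read from $\mu$ by \eqref{rec}, and by (F2) the mark at the last common ancestor of two sampled leaves has law proportional to $(1-\sum_is_i^2)K(df)$. So the law determines $K$, and then $\alpha$ by covariance.

Now let $(\gamma,\alpha,K)$ be as in the statement and $\delta=\gamma-\alpha$. Since $t^{1-\delta}K(w)=K(t\,w\circ R_t)\le K(t\wedge w)\to0$ as $t\to0$, we have $\delta<1$. Choose $\varepsilon_j\downarrow0$ so slowly that $K(w>\varepsilon_j/2)=O(\log j)$.

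Given $f\in\cF$ and $n\ge2$, put $G_i(u)=nf_i(u/n)$ and $D(u)=u-\max_iG_i(u)$ for $0\le u\le n$. Let $\sigma$ be the least $j\in\{2,\ldots,n\}$ with $D(j)>j\varepsilon_j$, or $n+1$ if there is none. Place the labels $1,\ldots,\sigma-1$ in a box $i$ that maximises $G_i(\sigma-1)$, breaking ties uniformly. Place each label $j\in\{\sigma,\ldots,n\}$ independently in box $i$ with probability $G_i(j)-G_i(j-1)$. Let $P_{n,f}$ be the law of the resulting partition, and set
\[\kappa^0(\Gamma^{[n]}=\pi)=n^{-\delta}\int_\cF P_{n,f}(\pi)K(df)\qquad\mbox{for non-trivial }\pi.\]
Restriction to $[m]$ maps $P_{n,f}$ to $P_{m,R_{m/n}f}$, so covariance makes these values consistent in $n$. If $2^{-r-1}n<\sigma\le2^{-r}n$, then $w(R_{2^{-r}}f)>\varepsilon_n/2$, since $D$ is non-decreasing. Hence their sum over $\pi$ satisfies
\[\lambda^0_n\le n^{-\delta}\sum_{0\le r\le\log_2n}2^{r\delta}K(w>\varepsilon_n/2)=O\left(n^{\max(-\delta,0)}\log^2n\right).\]
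In particular the values are finite, and they extend to a measure $\kappa^0$ as in \cite[Proposition 8]{PRW}.

Let $\ell(n)=\log^3n$ if $\gamma<1$ and $\ell(n)=1/\log n$ if $\gamma=1$. We have $\alpha>\max(-\delta,0)$ unless $\alpha=0$, in which case $\gamma=\delta<1$. So $\lambda_n^0=o(n^\alpha\ell(n))$. Obtain $\kappa$ from $\kappa^0$ by adding atoms at the partitions with blocks $\{j\}$ and $\bN\setminus\{j\}$, $j\ge2$, with positive weights whose partial sums are asymptotic to $n^\alpha\ell(n)$. Then $\lambda_n\sim n^\alpha\ell(n)$, and we take $a_n=n^\delta\lambda_n\sim n^\gamma\ell(n)$. The added atoms contribute at most $a_n/n\to0$ to $K_n(w)$.

Let $\hat f$ be the labelled split of a partition with law $P_{n,f}$. We compare $n\hat f(\cdot/n)$ with $G$. Linear interpolation of $G$ between integers costs at most $2\min(1,nw)$. The placement of the first $\sigma-1$ labels costs $2D(\sigma-1)\le2n\min(w,\varepsilon_n')$, where $\varepsilon'_n=(1+\max_{j\le n}j\varepsilon_j)/n\to0$. The random placement gives an expected maximal error in box $i$ of at most $2\min(ns_i,\sqrt{ns_i})$, by Doob's inequality, and the error in box 1 is at most the sum of the others. Altogether,
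\[\bE\,\dF(\hat f,f)\le4\min(w,\varepsilon'_n)+4\sum_{i\ge2}\min\left(s_i,\sqrt{s_i/n}\right).\]
This bound is at most $8w$ and tends to zero pointwise, so its $K$-integral tends to zero. If $g$ is bounded and Lipschitz, so is $wg$, and therefore
\[K_n(wg)=\int_\cF\bE\big((wg)(\hat f)\big)K(df)+o(1)\longrightarrow K(wg).\]
This is condition (ii) of Theorem \ref{thmconv}.
\end{pfof}

\section{Examples}\label{secex}

\begin{ex}[Asymptotic frequencies]\rm Assume the hypotheses of \cite[Theorem 4]{PRW} and take $a_n=\lambda_n$. By \cite[Lemma 25]{PRW} and Scheff\'e's lemma, the labelled split of $\Gamma^{[n]}$ converges $\kappa$-a.e.\ to the linear split $f_i(t)=s_it$, where $\fs$ is the sequence of ranked frequencies of $\Gamma$. By \cite[Theorem 26]{PRW}, $w$ converges in $L^1(\kappa)$. So condition (ii) holds, with $\alpha=\gamma$ and $K$ carried by linear splits. We are in case (a), and $\mu=\mu^\circ\otimes\Leb$. This covers the exchangeable, alpha-gamma and alpha-theta models treated in \cite{PRW}.\hfill$\square$
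\end{ex}

\begin{ex}[Growth in the newest block]\rm For $0<u<1$ consider the split $(t\wedge u,(t-u)^+)$, and let $K$ be the image of $u^{-\delta-1}du$, with $\delta<0$. Then $K$ is $\delta$-covariant, so the stretching exponent $\alpha=\gamma-\delta$ can be arbitrarily large. The labels of each subtree form an interval, and the labelling amounts to a planar order.\hfill$\square$
\end{ex}

\begin{ex}[Oscillating frequencies]\rm Let $f_1(t)=t(2+\sin(\Theta+\log t))/4$ and $f_2(t)=t-f_1(t)$, with $\Theta$ uniform on $[0,2\pi)$. The law $K$ of $f$ is $0$-covariant. It gives case (b) with $q=e^{-2\pi}$.\hfill$\square$
\end{ex}

For binary trees one can say exactly which exponents are compatible with a given delabelled limit. The next proposition is proved in Appendix \ref{appbin}. Its upper bound on $\delta$ corresponds to the critical index of \cite{CFT}.

\begin{prop}\label{propbin} Let $\nu$ be carried by $\{s_1+s_2=1,\ s_2>0\}$, with $0<\int s_2\,\nu(d\fs)<\infty$, and put $\Lambda(s)=\nu(s_2\ge s)$. There is a $\delta$-covariant labelled dislocation measure with image $\nu$ if and only if $s^\delta\Lambda(s)$ and $(1-s)^\delta\Lambda(s)$ are both non-increasing on $(0,1/2]$.
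\end{prop}

\begin{pfof}{Theorem \ref{thmbr}} A multiple of the Brownian CRT has $\gamma=1/2$ and $\nu$ proportional to $(s_1s_2)^{-3/2}ds_2$ on binary splits \cite{HM04}. Up to a constant,
\[\Lambda(s)=\frac{1-2s}{\sqrt{s(1-s)}},\qquad-\frac{\Lambda'(s)}{\Lambda(s)}=\frac1{2s(1-s)(1-2s)}.\]
The conditions of Proposition \ref{propbin} become
\[-\frac1{2s(1-2s)}\le\delta\le\frac1{2(1-s)(1-2s)}\qquad\mbox{for all }0<s<1/2.\]
They say that $-4\le\delta\le1/2$, that is, $0\le\alpha\le9/2$.

We check next that \eqref{rule} is a growth rule. We have $k(3n-2k-1)\le(3n-1)^2/8$ and $(3n-1)^2-8n(n-1)=(n+1)^2$, so the choice of $\alpha_n$ makes $r_n(k)\ge0$ for $0\le k\le n$. Also $g_n(0)<1$, since $(2n-1)(n+1)^2-(3n-1)^2=2(n-1)^3$. The probabilities sum to one because, for $k+l=n$,
\[k(2k-1)(k+3l-1)+l(2l-1)(l+3k-1)=n(n-1)(2n-1).\]
As $ng_n(0)\to\alpha$, the sequence $(\lambda_n)$ is regularly varying with index $\alpha$.

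Whenever a new first branch point is created, name its blocks left and right by a fair coin. Let $c_k$ be the number of plane binary trees with $k$ leaves, so that $(k+1)c_{k+1}=2(2k-1)c_k$. We show by induction that the left block of $\Pi_n$ has size $k$ with probability $c_kc_{n-k}/c_n$. Assume this for $n$ and let $k+l=n+1$. The probability that $\Pi_{n+1}$ has sizes $(k,l)$, with $n+1$ on the left, is
\begin{equation}\label{back}\frac{c_kc_l}{c_{n+1}}\cdot\frac{k\,r_n(k-1)}{n+1}.\end{equation}
For $k\ge2$ this follows from the recursion for $c_k$, and for $k=1$ it equals $g_n(0)/2$. With falling factorials $(k)_j$,
\[k\,r_n(k-1)=2\alpha_nk+(1-2\alpha_n)\frac{(k)_3+3(k)_2\,l}{n(n-1)}.\]
Vandermonde's identity gives $k\,r_n(k-1)+l\,r_n(l-1)=n+1$, which completes the induction. By the regenerative property, $\cT_n$ has the claimed shape distribution.

It remains to verify condition (ii). Condition on the left block of $\Pi_n$ having size $k=sn$, and let $k_m$ be its number of labels in $[m]$. By \eqref{back}, $(k_m)$ is a Markov chain backwards in $m$, which decreases from $k_{m+1}$ with probability $k_{m+1}r_m(k_{m+1}-1)/(m+1)$. This formula is also correct when $k_{m+1}\in\{0,m+1\}$. As $m\to\infty$, the probability is $v(k_{m+1}/(m+1))+o(1)$, uniformly, where
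\[v(u)=2\alpha u+(1-2\alpha)u^2(3-2u).\]
Let $x_s$ solve $x'(t)=v(x(t)/t)$ on $(0,1]$ with $x(1)=s$. The inequalities of Doob and Gronwall show that $k_{\lfloor nt\rfloor}/n-x_s(t)\to0$ in probability, uniformly in $s$ and in $t\in[\varepsilon,1]$. On $[0,\varepsilon]$ both terms are at most $\varepsilon$. By Stirling's formula, $c_kc_{n-k}/c_n$ is asymptotic to $(4\sqrt\pi)^{-1}(ns(1-s))^{-3/2}$ as $k,n-k\to\infty$, and is always bounded by a constant multiple of it. Since $w=\min(s,1-s)$, condition (ii) holds with $a_n=\sqrt n$ and
\[K(g)=\frac1{4\sqrt\pi}\int_0^1g\big((x_s,\mathrm{id}-x_s)\big)\frac{ds}{(s(1-s))^{3/2}}.\]
Its image $\nu$ is that of a multiple of the Brownian CRT.
\end{pfof}
The paths in this proof are explicit: $\Lambda(x_s(t)/t)=t^{1/2-\alpha}\Lambda(s)$ for $s\le1/2$. So a given split becomes less balanced over time if $\alpha<1/2$ and more balanced if $\alpha>1/2$. For $\alpha=0$ this is the flow that defines the locally largest coupling of Brownian trees in \cite{CFT}.

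\section{Background}\label{secbg}

\subsection{Labelled trees as marked metric spaces}

For compact rooted $\bR$-trees $T,T'$ with finite measures on $T\times[0,1]$ and $T'\times[0,1]$, embed both isometrically in a metric space $M$. Take the maximum of the distance between the roots, the Hausdorff distance in $M$, and the Prokhorov distance in $M\times[0,1]$. The infimum over embeddings is the GHP distance. We use the following standard facts; see \cite{M09} for the unlabelled case and \cite{DGP} for marks.

A convergent sequence can be realised in one compact space, together with convergent sequences of points sampled from the measures. Since $[0,1]$ is compact, a sequence of random labelled trees is tight if the delabelled sequence is. The law of a random labelled continuum tree is determined by the joint laws of the heights, mutual distances and labels of finitely many samples from $\mu$, because the tree is spanned by its root and the support of $\mu^\circ$.

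Write $\Ht$ for distance to the root, and let $T(x,h)=\{y\colon\Ht(x\wedge y)>h\}$ be the subtree above height $h$ that contains $x$.

\begin{lm}\label{lmgeo} Let labelled trees $(T^n,\mu_n)$ converge, in a common space, to a labelled continuum tree $(T,\mu)$.
\begin{enumerate}
\item[\rm(i)] If $x_n\to x$, the image of $\mu_n$ under $(y,u)\mapsto(\Ht(x_n\wedge y),u)$ converges weakly to that of $\mu$ under $(y,u)\mapsto(\Ht(x\wedge y),u)$. In particular, for all but countably many $h$,
\[\mu_n(T^n(x_n,h)\times[0,t])\longrightarrow\mu(T(x,h)\times[0,t])\qquad\mbox{uniformly in }t.\]
\item[\rm(ii)] Let $M_n(\varepsilon)$ be the supremum of the heights of subtrees $T^n_z$ of mass at most $\varepsilon$. Then $\lim_{\varepsilon\to0}\limsup_nM_n(\varepsilon)=0$.
\end{enumerate}
\end{lm}
\begin{pf} Part (i) holds because $2\,\Ht(x\wedge y)=d(\rho,x)+d(\rho,y)-d(x,y)$ and because the functions of $t$ are 1-Lipschitz. If (ii) fails, there are, along a subsequence, points $z_n<x_n$ at a fixed positive distance with $\mu_n^\circ(T^n_{z_n})\to0$, $z_n\to z$ and $x_n\to x$. By (i), $T(x,h)$ has mass zero for $\Ht(z)<h<\Ht(x)$. This is impossible in a continuum tree.
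\end{pf}
By Skorokhod's representation theorem, (ii) holds in probability under convergence in distribution.

\subsection{Self-similar fragmentation trees}\label{secfrag}

Let $\gamma>0$, and let $\nu$ be a measure on ranked sequences with sum 1 and $s_1<1$, such that $0<\int(1-s_1)\nu(d\fs)<\infty$. The continuum tree $\cT_{\gamma,\nu}$ of \cite{HM04} is the genealogy of the fragmentation in which mass $m$ splits into $m\fs$ at rate $m^{-\gamma}\nu(d\fs)$. Its law determines $(\gamma,\nu)$. A \emph{rescaled copy} of mass $m$ has distances multiplied by $m^\gamma$. We use two facts from \cite{HM04} and the Poissonian construction in \cite[Chapter 3]{Ber}.
\begin{enumerate}
\item[(F1)] Given their masses, the components of $\{\Ht>r\}$ are independent rescaled copies of $\cT_{\gamma,\nu}$.
\item[(F2)] Sample $x$ from $\mu^\circ$ and give $z<x$ the time $h=\int_{[[\rho,z]]}\mu^\circ(\cT_y)^{-\gamma}dy$. At each branch point below $x$ record its time $h$, its relative masses $\fs$, and the index $i$ of the subtree containing $x$. These triples form a Poisson point process with intensity $s_i\,dh\,\nu(d\fs)$. The mass at time $h$ is the product of the earlier factors $s_i$. Given this process, the subtrees branching off the path are independent rescaled copies of $\cT_{\gamma,\nu}$.
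\end{enumerate}
Since marks are conditionally independent, both facts hold for the marked tree, with $K(df)$ in place of $\nu(d\fs)$.

\begin{thm}[{Haas and Miermont \cite[Theorem 5]{HM12}}]\label{thmHM} Let $(a_n)$ be regularly varying with index $\gamma>0$, and let $\nu_n$ be the law of the ranked relative block sizes of $\Pi_n$. If $a_n(1-s_1)\nu_n(d\fs)\to(1-s_1)\nu(d\fs)$ weakly, with $\nu$ as above, then the delabelled trees $\cT_n/a_n$ converge in distribution to $\cT_{\gamma,\nu}$ in the GHP sense.
\end{thm}

\section{Scaling limits of labelled trees}\label{secconv}

\subsection{Sufficiency}

\begin{pfof}{Theorem \ref{thmconv}, {\rm(ii)$\Rightarrow$(i)}} Lemma \ref{lmrv} gives the statements on $(\lambda_n)$ and covariance. Theorem \ref{thmHM} gives convergence of the delabelled trees.

\emph{Step 1: sampled subtrees with their marks.} Sample leaves $x_1,x_2,\ldots$ independently from the mass measure. Let $\mathcal{R}_n^k$ consist of the shape and edge lengths of the subtree of $\cT_n/a_n$ spanned by the root and $x_1,\ldots,x_k$, together with the maps $\varphi_{b,x_j}$ at its branch points. We show by induction that $\mathcal{R}_n^k$ converges in distribution to its analogue in $\cT_{\gamma,K}$, the maps converging uniformly. The case $k=1$ follows from Theorem \ref{thmHM}.

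Let $k\ge2$, and let $n=X_0>\cdots>X_J$ be the sizes of the clades that contain all $k$ leaves. At size $m\ge2$, this chain draws $f$ from $p_m$ and independent indices $I_1,\ldots,I_k$ with law $\fs$. It moves to $ms_i$ if all indices equal $i$, and stops otherwise. Given the chain, with $X_J=m\ge2$, the partition of $[k]$ induced by the last indices and the functions $f_{I_1},\ldots,f_{I_k}$ have a law $Q_m$ that depends only on $m$. For bounded continuous $G$,
\[Q_m(G)=\frac{K_m(\widetilde G)}{K_m(1-\sum_is_i^k)},\qquad\widetilde G(f)=\sum_{i_1,\ldots,i_k\ {\rm not\ all\ equal}}s_{i_1}\cdots s_{i_k}\,G(\pi_{i_1,\ldots,i_k},f_{i_1},\ldots,f_{i_k}),\]
where $\pi_{i_1,\ldots,i_k}$ is the induced partition. The function $\widetilde G$ is continuous and bounded by $k\|G\|_\infty w$. So (ii) gives $Q_m\to Q$, where $Q$ is defined by the same formula from $K$.

Let the chain wait at $m$ for an exponential time of rate $a_m$. Then $\log(n/X)$ jumps by $-\log s_i$ at rate $s_i^kK_m(df)$ and is stopped at rate $K_m(1-\sum_is_i^k)$. By (ii) these characteristics converge as $m\to\infty$, and $\limsup_mK_m(w\wedge\varepsilon)\to0$ as $\varepsilon\to0$. Moreover $m$ is of order $n$ while $\log(n/X)$ stays bounded. By convergence of characteristics \cite[Chapter VIII]{JS}, the process converges to the driftless subordinator $\xi$ with the corresponding jump rates under $K$, stopped at an independent exponential time $\mathbf e$ of rate $K(1-\sum_is_i^k)$. The number of steps minus $\int a_X\,dh$ is a martingale with variance $O(a_n)$ on bounded time intervals. By regular variation of $(a_n)$,
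\[\left(\frac{J+1}{a_n},\frac{X_J}n\right)\longrightarrow\left(\int_0^{\mathbf e}e^{-\gamma\xi_h}dh,\ e^{-\xi_{\mathbf e}}\right)\qquad\mbox{in distribution},\]
jointly with convergence of the last split to an independent variable with law $Q$.

Given these variables, the subtrees are independent copies of the trees of sizes $X_Js_i$, each with fewer than $k$ uniform leaves, and the induction hypothesis applies to them. In $\cT_{\gamma,K}$, each further leaf follows $x_1$ through a Poisson point $(h,f,i)$ with probability $s_i$. So (F2), thinning and the strong Markov property give the same recursive description there. This completes the induction.

\emph{Step 2: finitely many marks.} Let $A_k$ be the set of branch points of the subtree spanned by $x_1,\ldots,x_k$. Under $\mu_n^{A_k}$, the labels of further samples $x_{k+1},\ldots,x_{k+j}$ are conditionally independent, and their distribution functions are finite compositions of maps recorded in $\mathcal{R}_n^{k+j}$. By Step 1, the heights, distances and labels of these samples converge jointly. The trees $\cT_n/a_n$ equipped with $\mu_n^{A_k}$ are tight, and every subsequential limit is a labelled continuum tree by Theorem \ref{thmHM}. Hence they converge in distribution to $(\cT_{\gamma,\nu},\mu^{A_k})$. As $k\to\infty$, the sets $A_k$ exhaust the branch points of $\cT_{\gamma,\nu}$, and this limit converges a.s.\ to $\cT_{\gamma,K}$.

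\emph{Step 3: the remaining marks.} We have $\bE\,\theta(A_k)=\bP(x_{k+1}\wedge x_{k+2}\notin A_k)$, which depends only on the shape of $\mathcal{R}_n^{k+2}$. By Step 1 it tends to zero as $n\to\infty$ and then $k\to\infty$.

Fix an integer $r$. Let $W$ consist of the root and all points whose height is a multiple of $1/r$ and that have a descendant at distance $1/r$. These descendants are $1/r$-separated, so $\#W$ is tight in $n$. Partition the tree according to the last ancestor in $W$. The cells have diameter at most $4/r$, and each is the subtree above a point of $W$ minus the subtrees above the next points of $W$. Partitioning $[0,1]$ into $r$ equal intervals and using \eqref{err}, we see that the Prokhorov distance between $\mu_n$ and $\mu_n^{A_k}$ is at most
\[4/r+4r\,\#W\sqrt{\theta(A_k)}.\]
This tends to zero in probability as $n$, then $k$, then $r$ tend to infinity. With Step 2, we conclude that $\cT_n/a_n\to\cT_{\gamma,K}$.
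\end{pfof}

\subsection{Necessity}

Convergence of the trees controls only averages of $K_m$ over sizes $m$ close to $n$. Since $\lambda_m\le\lambda_n$, identity \eqref{cons} gives a one-sided comparison between these measures, and this is enough to remove the average.

\begin{pfof}{Theorem \ref{thmconv}, {\rm(i)$\Rightarrow$(ii)}} We may assume that $\cT_n/a_n\to\cT$ a.s., since we use only the law of each $\cT_n$ and \eqref{cons}. Fix $0<\eta<1/2$. The clades of size greater than $(1-\eta)n$ form a chain $B_0\supset\cdots\supset B_{N_n-1}$. Let $X_j$ be their sizes and $\zeta_j\in\cF$ their relabelled splits. On $\{j<N_n\}$, the law of $\zeta_j$ given the past is $p_{X_j}$, and a split with $w>\eta$ ends the chain. The maximal clades of size at most $(1-\eta)n$ partition $[n]$. Let $E_n\in\cF$ be the corresponding labelled split.

In $\cT$, the closure of $\{z\colon\mu^\circ(\cT_z)>1-\eta\}$ is a segment $[[\rho,z^*]]$ of mass zero. Let $L=L_\eta$ be its length. The components $C$ of its complement define a labelled split $E$, with coordinates $\mu(C\times[0,\cdot\,])$, and $w(E)\ge\eta$. We consider only those $\eta$ at which the monotone function $\eta\mapsto L_\eta$ is a.s.\ continuous. This excludes countably many values.

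\emph{Step 1: $N_n/a_n\to L$ a.s., and $\bP(L>0)>0$.} Let $z_n^*$ be the vertex $B_{N_n-1}$, whose height is $N_n/a_n$. By Lemma \ref{lmgeo}(i), any limit point $z$ of $(z_n^*)$ has $\mu^\circ(\cT_z)\ge1-\eta$, so $\Ht(z)\le L$ by continuity at $\eta$. For $h<L$ the subtree $\cT(z^*,h)$ has mass greater than $1-\eta$, so $\Ht(z^*_n)>h$ eventually. Thus $\Ht(z)=L$, and $z=z^*$ because both points carry subtrees of mass greater than $1/2$.

Suppose that $L=0$ a.s. Then, with high probability, the clades containing a uniform leaf shrink by the factor $1-\eta$ within $o(a_n)$ steps. By the regenerative property they shrink by any fixed power of $1-\eta$ within $o(a_n)$ steps. By Lemma \ref{lmgeo}(ii) the leaf then has height $o(a_n)$ in probability. So $\mu^\circ=\delta_\rho$, a contradiction. In particular $\liminf\bE N_n/a_n>0$.

\emph{Step 2: $\sup_nK_n(w>\varepsilon)<\infty$ for each $\varepsilon>0$.} Take $\eta\le\varepsilon/3$. For $(1-\eta)n\le m\le n$, \eqref{cons} and \eqref{lip} give $p_m(w>\eta)\ge p_n(w>\varepsilon)$. The claim follows from Step 1 and
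\[1\ge\bE\sum_{j<N_n}1_{\{w(\zeta_j)>\eta\}}=\bE\sum_{j<N_n}p_{X_j}(w>\eta)\ge p_n(w>\varepsilon)\,\bE N_n.\]

\emph{Step 3: $E_n\to E$ in probability.} Let $C$ be a component attached at height $h_C$. Choose $x\in C$ and $x_n\to x$. Since $z_n^*\to z^*$, we have $\Ht(x_n\wedge z_n^*)\to h_C$. For $h>h_C$, the leaves of the discrete subtree above height $h$ containing $x_n$ therefore lie, eventually, in a single block of $E_n$. By Lemma \ref{lmgeo}(i), the label function of this subtree approaches that of $C$ as $n\to\infty$ and then $h\downarrow h_C$. Finitely many components carry all but an arbitrarily small part of the mass. So it suffices to show that any two of them, $C\ne C'$, correspond to different blocks with high probability.

Along a subsequence on which they correspond to the same block, $h_C=h_{C'}$. The branch point $x_n\wedge x_n'$ then lies off $[[\rho,z_n^*]]$, at a distance tending to zero. It has two children of size at least $\varepsilon n$, where $\varepsilon$ is any fixed number below the masses of $C$ and $C'$. But at each graph distance from $[[\rho,z_n^*]]$ there are at most $1/\varepsilon$ clades of size at least $\varepsilon n$. By the regenerative property, the probability of such a branch point within rescaled distance $h$ of the segment is at most
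\[\frac{ha_n}\varepsilon\max_{\varepsilon n\le m\le n}p_m(w\ge\varepsilon).\]
By Step 2 this is $O(h)$, uniformly in large $n$. Letting $h\to0$ and then $\varepsilon\to0$ proves the claim.

\emph{Step 4: convergence away from $\one$.} Let $\cG_\varepsilon$ be the set of 1-Lipschitz functions $g\colon\cF\to[0,1]$ that vanish on $\{w\le\varepsilon\}$, and take $\eta\le\varepsilon/6$. In this step, constants $c$ depend on $\varepsilon$ but not on $\eta$, $n$ or $g$, and $n$ is large. Put
\[Y_n=\frac1{a_n}\bE\sum_{j<N_n}e^{-j/a_n},\qquad S_n(g)=\frac1{Y_n}\bE\left(e^{-(N_n-1)/a_n}g(E_n)\right).\]
By Steps 1 and 3, $Y_n\to\bE(1-e^{-L})>0$, and $S_n(g)$ converges to a limit $S(g)$, uniformly over $\cG_\varepsilon$.

The clade $B_{N_n-1}$ has mass $y>1-\eta$, and its label function $\beta$ satisfies $|\beta(t)/y-t|\le1-y$. The coordinates of $E_n$ are those of $y\,\zeta_{N_n-1}(\beta(\cdot)/y)$, together with others of total mass $1-y$. Hence $\dF(E_n,\zeta_{N_n-1})\le3\eta$, and
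\[|g(E_n)-g(\zeta_{N_n-1})|\le3\eta\,1_{\{w(\zeta_{N_n-1})>\varepsilon/2\}}.\]
For any $G\ge0$ that vanishes on $\{w\le\eta\}$,
\[\frac1{Y_n}\bE\left(e^{-(N_n-1)/a_n}G(\zeta_{N_n-1})\right)=\frac1{Y_n}\bE\sum_{j<N_n}e^{-j/a_n}p_{X_j}(G),\]
which is a weighted average of $a_np_m(G)$ over $n'\le m\le n$, where $n'=\lceil(1-\eta)n\rceil$. Apply this to $g$ and to $1_{\{w>\varepsilon/2\}}$. By Step 2, $S_n(g)$ is within $c\eta$ of a weighted average of the numbers $a_np_m(g)$. For $n'\le m\le m'\le n$, \eqref{cons} and \eqref{lip} give the one-sided bound
\[p_m(g)\ge p_{m'}(g\circ R_{m/m'})\ge p_{m'}(g)-2\eta\,p_{m'}(w>\varepsilon).\]
Using it with $m'=n$ and with $m=n'$, and using $a_n/a_{n'}\le1+c\eta$, we obtain
\[K_n(g)-c\eta\le S_n(g)\le K_{n'}(g)+c\eta.\]
As $n'$ runs through all large integers, $\limsup_n\sup_{g\in\cG_\varepsilon}|K_n(g)-S(g)|\le c\eta$. Since $\eta$ can be arbitrarily small, $K_n(g)$ is Cauchy, uniformly over $\cG_\varepsilon$. So for each non-negative $\chi\in\cG$, the finite measures $\chi K_n$ are Cauchy for the bounded Lipschitz metric, which is complete \cite[Chapter 11]{Dud}. Their limits are consistent and define a measure $K$ on $\cF\setminus\{\one\}$ with $K_n(g)\to K(g)$ for all $g\in\cG$.

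\emph{Step 5: $K\ne0$.} The split $E$ has at least two non-zero coordinates. So there are $\varepsilon,h>0$ such that, for large $n$, with probability at least $1/2$ we have $N_n\le ha_n$ and $E_n$ has two blocks of size at least $\varepsilon n$. On this event $w(\zeta_j)\ge\varepsilon$ for some $j<N_n$. Therefore $ha_n\max_{n/2\le m\le n}p_m(w\ge\varepsilon)\ge1/2$, and $K\ne0$. By Lemma \ref{lmrv}, $(\lambda_n)$ is regularly varying.

\emph{Step 6: small splits.} Fix $\eta$ and put $n''=\lceil n/2\rceil$. Constants now do not depend on $\varepsilon$. For $n''\le m\le n$, \eqref{cons}, \eqref{lip} and regular variation give
\[p_{n''}(w\wedge\varepsilon)\le2\frac{\lambda_n}{\lambda_{n''}}\,p_m(w\wedge\varepsilon)\le c\,p_m(w\wedge\varepsilon).\]
All children of $B_j$ other than a largest one are blocks of $E_n$, and $w(\zeta_j)$ is at most twice their total mass. Consequently
\[p_{n''}(w\wedge\varepsilon)\,\bE N_n\le c\,\bE\sum_{j<N_n}(w(\zeta_j)\wedge\varepsilon)\le2c\,\bE\sum_i(s_i(E_n)\wedge\varepsilon).\]
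By Steps 1 and 3, $\limsup_nK_n(w\wedge\varepsilon)\le c'\,\bE\sum_i(s_i(E)\wedge\varepsilon)$, which tends to zero with $\varepsilon$. It follows that $K(w)<\infty$. For bounded Lipschitz $g$, write $wg=(w-\varepsilon)^+g+(w\wedge\varepsilon)g$. The first term is in $\cG$, so $K_n(wg)\to K(wg)$. This is (ii).
\end{pfof}

\section{Scaling limits of the growth process}\label{secproc}

\subsection{Recovering the past}

Say that a leaf $\{j\}$ of $\cT_n$ is \emph{present at time $m$} if $j\le m$, and that a branch point is present if at least two of its children meet $[m]$. Then $\cT_m$ is obtained from $\cT_n$ by contracting the edge below each vertex that is not present. For $y\in\cT_n/a_n$, let $H^n_t(y)$ be the length of $[[\rho,y]]$ that remains after this contraction, with $m=\lfloor nt\rfloor$. In $\cT$ put $H_t(y)=d_t(\rho,y)$. Both functions are 1-Lipschitz in $y$ and non-decreasing in $t$.

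\begin{pfof}{Theorem \ref{thmproc}} Realise the convergence $\cT_n/a_n\to\cT$ a.s., jointly with that of a sequence of sampled leaves. The trees $\cT_{\lfloor nt\rfloor}$ are recovered from $\cT_n$ by contraction.

\emph{Step 1: a fixed time.} Fix $t>0$ and one sampled leaf $x^n\to x$. Let $B_0\supset B_1\supset\cdots$ be the clades containing $x^n$, and put $X_j=\#B_j$ and $Y_j=\#(B_j\cap[\lfloor nt\rfloor])$. After relabelling $B_j$, the labels counted by $Y_j$ become $1,\ldots,Y_j$. By \eqref{cons}, given $B_j$ and the earlier splits, a branch point $B_j$ is therefore present with probability $\lambda_{Y_j}/\lambda_{X_j}$. So the number of present $B_j$ with $j<ha_n$ and $Y_j>\varepsilon n$ equals
\[\sum_{j<ha_n}1_{\{Y_j>\varepsilon n\}}\frac{\lambda_{Y_j}}{\lambda_{X_j}}\]
plus a martingale term of variance $O(a_n)$. By Lemma \ref{lmgeo}(i), regular variation and dominated convergence, for all but countably many $\varepsilon$ this sum divided by $a_n$ converges to
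\[\int_{z<x,\ \Ht(z)\le h}1_{\{\mu(\cT_z\times[0,t])>\varepsilon\}}\Phi_z(t)^\alpha\,dz.\]
The present $B_j$ with $Y_j\le\varepsilon n$ give a chain of clades of $\cT_{\lfloor nt\rfloor}$ of size at most $\varepsilon n$. By Lemma \ref{lmgeo}(ii) applied to that tree, their number divided by $a_n$ tends to zero in probability as $n\to\infty$ and then $\varepsilon\to0$.

Thus $H_t^n(y^n)\to H_t(y)$ in probability, where $y^n$ and $y$ are the ancestors of the sampled leaves at height $h$ (or the leaves themselves, if these are lower). Such points, with $h$ rational, are dense in $\cT$. By the Lipschitz property the convergence is uniform over all pairs $y^n,y$ at distance $o(1)$. In particular $\max_yH_t(y)$ is the limit of the rescaled height of $\cT_{\lfloor nt\rfloor}$, so it is distributed as $t^\gamma$ times the height of $\cT$. Hence
\begin{equation}\label{zero}\max_yH_t(y)\downarrow0\qquad\mbox{a.s.\ as }t\downarrow0.\end{equation}

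\emph{Step 2: continuity of $t\mapsto H_t(y)$.} For $\alpha>0$ this follows from \eqref{past} by dominated convergence. For $\alpha=0$ put $\tau_z=\max\{t\colon\Phi_z(t)=0\}$. Then $H_t(y)$ is the length of $\{z<y\colon\tau_z<t\}$, and it suffices to show that $\tau$ increases strictly along paths.

By \eqref{zero}, a.s.\ $\tau_z>0$ for all non-leaves $z\ne\rho$. By (F1), the same holds in each marked component $C$ of $\{\Ht>r\}$, for all rational $r$, when $C$ is labelled using only its own marks. Denote these label distribution functions by $\widetilde\Phi$. The construction in Proposition \ref{propmarks} gives $\Phi_{z'}=\widetilde\Phi_{z'}\circ\Phi_C$ for non-leaves $z'\in C$, where $\Phi_C(t)=\mu(C\times[0,t])/\mu^\circ(C)$. Given $z<z'$, take $r$ between their heights and $C\ni z'$. Then $\Phi_C$ is continuous and vanishes at $\tau_z$, while $\widetilde\Phi_{z'}$ vanishes on a neighbourhood of 0. So $\tau_{z'}>\tau_z$.

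\emph{Step 3: uniformity.} By monotonicity in $t$ and Step 2, the convergence in Step 1 is also uniform in $t\in[0,1]$. We have $d_t(x,y)=H_t(x)+H_t(y)-2H_t(x\wedge y)$, and likewise in the discrete trees. Hence the correspondence that pairs nearby points has distortion tending to zero in probability, uniformly in $t$. There is a coupling of $\mu_n$ and $\mu$ under which positions and labels are within $o(1)$, except on a set of mass $o(1)$. Since the label marginals are Lebesgue measure, restricting it to labels at most $\lfloor nt\rfloor/n$ and $t$ leaves unmatched mass $o(1)$, uniformly in $t$. This proves uniform GHP convergence. Continuity of $t\mapsto\cT(t)$ follows from Step 2 and the Lipschitz property.
\end{pfof}

\subsection{Loss of memory}\label{secind}

\begin{pfof}{Theorem \ref{thmtri}, second part} Embed all the trees in the partition-valued process $(\Pi(h),h\ge0)$ of \cite[Theorem 10]{PRW}. In each restriction $\Pi^{[k]}$, a block of size $j$ splits at rate $\lambda_j$ according to $p_j$, and $\cT_k$ is the genealogy. Given the history of $\Pi$ up to time $h$, the blocks evolve as independent relabelled copies.

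Put $\omega_j=\lambda_j/a_j$, so that $\lambda_jp_j=\omega_jK_j$. This sequence is regularly varying with index $\alpha-\gamma\ne0$. We can therefore write $\{m,n\}=\{k,l\}$ with $\omega_k/\omega_l\to\infty$, and choose a time $h$ with $h\omega_k\to\infty$ and $h\omega_l\to0$.

Two uniform labels in $[k]$ that share a block of size $j\ge\varepsilon k$ are separated at rate $\omega_jK_j(1-\sum_is_i^2)\ge c_\varepsilon\omega_k$, with $c_\varepsilon>0$. So, with high probability, all blocks of $\Pi^{[k]}(h)$ have size $o(k)$. By Lemma \ref{lmgeo}(ii), collapsing the subtrees on these blocks changes $\cT_k/a_k$ by $o(1)$. The collapsed tree is a function of the history up to time $h$.

In $\Pi^{[l]}$, a block of size $j>l/2$ loses labels at mean rate $j\omega_jK_j(w)=O(l\omega_l)$, and it splits at rate at most $\lambda_l=a_l\omega_l$. So, with high probability, $\Pi^{[l]}(h)$ has a block of size $j=l-o(l)$ at depth $o(a_l)$. By Lemma \ref{lmgeo}(ii) again, $\cT_l/a_l$ is within $o(1)$ of the relabelled subtree on this block, scaled by $a_j$. Given the history up to time $h$, that subtree is a copy of $\cT_j/a_j$. The result follows from Theorem \ref{thmconv}.
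\end{pfof}

\section{Further problems and related work}\label{secfur}

Our classification concerns normalisations that vary regularly with positive index, and limits whose mass is diffuse and carried by the leaves. Allowing mass on the skeleton should lead to a labelled form of Bertoin's erosion \cite{Ber}. Slowly varying normalisations are not covered.

Proposition \ref{propbin} determines the possible stretching exponents of binary trees. For multifurcating trees, such as the stable trees, this becomes an infinite-dimensional monotone transport problem. The growing flows of \cite{CFT} provide the value $\alpha=0$ for stable trees, and linear splits provide $\alpha=\gamma$. We do not know the analogue of the endpoint $9/2$.

Theorem \ref{thmtri} describes the label given the position. The opposite disintegration describes where the tree grows at a given time. For the Luczak--Winkler rule, the dimension of the leaf-growth measure was computed in \cite{CCS}. It would be interesting to have a formula for general $K$.

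Other couplings of uniform binary trees have process limits too, for instance the best-of-three erasure of \cite{CCFT} and the diffusion of \cite{CM}. One may ask for a classification that includes them, and for a version of \eqref{past} with $\alpha>0$ for the self-similar Markov trees of \cite{BCR}.

\appendix
\section{Proof of Proposition \ref{propbin}}\label{appbin}

For a binary split put $m(t)=\min(f_1(t),f_2(t))$. Both $m(t)$ and $t-m(t)$ are non-decreasing. If $K$ is $\delta$-covariant with image $\nu$, then $K(m(t)\ge ts)=t^{-\delta}\Lambda(s)$. Let $0<s\le s'\le1/2$. For $t=s/s'$, the event $\{m(t)\ge ts'\}$ implies $\{m(1)\ge s\}$, whence $(s')^\delta\Lambda(s')\le s^\delta\Lambda(s)$. For $t=(1-s')/(1-s)$, the event $\{m(1)\ge s'\}$ implies $\{m(t)\ge ts\}$, whence $(1-s')^\delta\Lambda(s')\le(1-s)^\delta\Lambda(s)$.

Conversely, assume both monotonicity conditions. For $y>0$ let $S(y)=\sup\{s\in(0,1/2]\colon\Lambda(s)\ge y\}$, with $\sup\varnothing=0$. By left-continuity, $S(y)\ge s$ if and only if $\Lambda(s)\ge y$. Define $m_y(t)=tS(yt^\delta)$, and let $0<t<t'\le1$.

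If $s=S(yt^\delta)>0$, the first condition gives $\Lambda(st/t')\ge(t'/t)^\delta\Lambda(s)\ge y(t')^\delta$. So $m_y(t')\ge m_y(t)$. Next let $s'=S(y(t')^\delta)$ and $s=1-(1-s')t'/t\le s'$. If $s>0$, the second condition gives $\Lambda(s)\ge(t/t')^\delta\Lambda(s')\ge yt^\delta$. So in any case $S(yt^\delta)\ge s$, which says that $t-m_y(t)\le t'-m_y(t')$.

Thus $f^y=(m_y,\mathrm{id}-m_y)$ is a labelled split, and $R_tf^y=f^{yt^\delta}$. The image of Lebesgue measure under $y\mapsto f^y$, restricted to $\cF\setminus\{\one\}$, is $\delta$-covariant and has image $\nu$.\hfill$\square$

\end{document}
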